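# A short construction of the two-dimensional Fermi liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that the renormalized perturbation series of a two-dimensional Fermi gas with an asymmetric Fermi curve converges at temperature zero, and that its Green's functions converge as the infrared cutoff is removed. We give a short proof of this theorem. The counterterm is defined by an explicit recursion, and the only diagram that needs individual attention is a single bubble. From constructive field theory we quote only the algebraic tree formula.

## 1. The theorem

Write $k=(k_0,\mathbf k)$ and $x=(x_0,\mathbf x)$ for points of $\mathbb R\times\mathbb R^2$, and put $k\cdot x=-k_0x_0+\mathbf k\cdot\mathbf x$.

Let $e\in C^5(\mathbb R^2)$ be real, with $\{|e|\le2\mu_0\}$ compact for some $\mu_0>0$. Assume that $F=\{e=0\}$ is a simple closed curve of nonvanishing curvature on which $\nabla e\ne0$. Let $\kappa(\theta)$ be the point of $F$ with outward normal $(\cos\theta,\sin\theta)$. Then $\kappa'=R\tau$, where $R>0$ is the radius of curvature and $\tau$ is the unit tangent. The asymmetry assumption is that, for some $a\in(0,1]$ and all $\mathbf q\in\mathbb R^2$, $\eta>0$,
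$$\operatorname{meas}\{\theta:|\kappa(\theta)+\kappa(\theta+\pi)-\mathbf q|\le\eta\}\le \mathrm{const}\,\eta^a.\tag{A}$$

Let $U\in C^4_c(\mathbb R^2)$ be real and equal to $1$ near $F$. The counterterm space $\mathcal E$ consists of the functions of $\mathbf k$ supported in $\{U=1\}$ whose Fourier transform is integrable, normed by the $L^1$ norm of that transform. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\mu\le\mu_0$ and $\delta e\in\mathcal E$, put
$$z=ik_0-e(\mathbf k),\qquad \nu=\varphi(|z|/\mu),\qquad C^\mu=\frac{U-\nu}{z+(1-\nu)\,\delta e}.$$
A covariance $C(k)$ is diagonal in spin and has kernel $\int e^{ik\cdot x}C(k)\,d^3k/(2\pi)^3$. At $x_0=0$ this means the limit from $x_0<0$, a convention preserved by convolution with finite measures.

The interaction is $V=\sum_{\rm spins}\int V(dx)\,\bar\psi(x_1)\psi(x_2)\bar\psi(x_3)\psi(x_4)$. Its kernel is a complex measure, invariant under translations and $SU(2)$ spin rotations, with norm
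$$\|V\|=\sum_{\rm spins}\int(1+\operatorname{diam}x)^2\,|V|(dx).$$
Integrals of translation invariant kernels are always taken modulo translations. The kernel is *$k_0$-reversal real* if it is invariant under complex conjugation combined with $\mathbf x_i\mapsto-\mathbf x_i$ for all $i$.

Given an analytic function $\delta e(V)$ with $\delta e(0)=0$, let $G_{m,\mu}(x_1,\dots,x_m)$ be the connected $m$-point functions of $e^{V}d\mu_{C^\mu}$, where $d\mu_C$ is the Grassmann Gaussian measure. A priori they are formal power series in $V$.

**Theorem.** *There are an open ball $\mathcal B$ of interactions centered at $0$, an analytic map $\delta e:\mathcal B\to\mathcal E$ with $\delta e(0)=0$, and constants $c_*,\alpha>0$ with the following properties. For every $m$ and every $0<\mu\le\mu_0$, the series $G_{m,\mu}$ converges on $\mathcal B$ to an analytic function. There are functions $G_m$ such that, uniformly in the positions and in $V\in\mathcal B$,*
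$$|G_{m,\mu}|\le c_*^m\,m!,\qquad |G_{m,\mu}-G_m|\le c_*^m\,m!\,\mu^\alpha .\tag{1}$$
*The $G_m$ are analytic in $V$, translation invariant, spin independent and particle number conserving. If $V$ is $k_0$-reversal real, then $\delta e(V)$ is real.*

This contains Theorem I.4 of [1], whose proof is the main result of [2]. There, more derivatives of $e$ and more moments of $V$ are assumed, and $F$ is *strongly asymmetric*: the graphs of $F$ over its oriented tangents at any two antipodal points differ in some derivative of order at most $n_0$.

Strong asymmetry implies (A). The $n$-jet of such a graph is determined by the $(n-2)$-jet of $R$, so $R(\theta)-R(\theta+\pi)$ vanishes to order at most $n_0-2$. The derivative of $\kappa(\theta)+\kappa(\theta+\pi)$ is this difference times $\tau(\theta)$. Thus, near every $\theta$, one component of that curve has a nonvanishing derivative of order between $1$ and $n_0-1$. The elementary sublevel estimate gives (A) with $a=1/n_0$.

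### Previous work and what is new

The only earlier proof known to me is [2], which rests on seven auxiliary papers [3, 4, 5]. For symmetric Fermi curves there are constructions at positive temperature [6, 7].

I use the following known ideas.

- Sectors come from [8]. Lemma 1 is a version of the sector counting lemma of [8, 9, 4, 10].
- The gain from overlapping loops comes from [11]. Measuring it by norms with one and three fixed sectors, and using asymmetry in the Cooper channel, come from [1–5].
- The Wick ordered form of Polchinski's equation is that of [12, 13].
- Pedra and Salmhofer [14] proved the determinant bound for time-ordered covariances, and used it for scale decompositions without frequency cutoffs.
- The vanishing of a momentum-shell particle–hole bubble at zero transfer is familiar in physics [15].

What is new is an arrangement of these ideas that removes four major parts of the original proof.

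1. **There is no equation to solve for the counterterm.** We slice in spatial momentum only, and place the counterterm produced at each step where earlier steps do not see it. This replaces the projective system of counterterms in [2] and all estimates on derivatives with respect to counterterms.
2. **There is no self-consistent Wick ordering.** We Wick order with the covariance currently known. The error made on updating it is small.
3. **There is no expansion to extract overlapping loops** as in [5]. They form one Taylor remainder in the flow equation.
4. **There is no ladder resummation**, and no cancellation between scales as in [3]. We keep the quartic kernel bounded only in mean square over sectors, and let its supremum grow slowly. In the mean square norm, the bubbles of different scales are absolutely summable.

The further theorems of [1] on the occupation number and the amputated functions are proved in Part 3 of that series, not in [2], and are not considered here.

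## 2. Sectors

We first fix a large integer $\rho$ and then a small $\lambda>0$. The letter $c$ and the symbol $O(\cdot)$ denote constants independent of $\rho$. Constants in $\lesssim$ and $O_\rho(\cdot)$ may depend on $\rho$. None of these depends on $\lambda$, $\mu$ or the scale. Put
$$l_j=\rho^{-j},\qquad \Lambda_j=l_j^2,\qquad \eta_j=l_j^{1/8},\qquad \varepsilon=a/40,$$
$$\chi_0=U,\qquad \chi_j=\varphi(|e|/\Lambda_j)\ \ (j\ge1),\qquad f_j=\chi_j-\chi_{j+1}.$$
We omit the index on $l,\Lambda,\eta$ when the scale is clear.

Near $F$, let $\theta(\mathbf k)$ be the angle of the outward normal to the level curve of $e$ through $\mathbf k$. The *sectors* of scale $j\ge1$ are
$$s=\{\mathbf k:\ |e|\le4\Lambda,\ |\theta(\mathbf k)-\theta_s|\le2\pi l\},\qquad\theta_s\in2\pi l\,\mathbb Z/2\pi\mathbb Z .$$
Doubling both bounds defines $2s$. This set has area $O(l^3)$, and its points satisfy $\mathbf k=\kappa(\theta(\mathbf k))+O(\Lambda)$.

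Using fixed smooth functions of $e/\Lambda$ and $(\theta-\theta_s)/l$, choose cutoffs $0\le\zeta_s,\tilde\zeta_s\le1$ such that:

- $\zeta_s$ is supported in $s$, and $\sum_s\zeta_s=1$ on $\{|e|\le2\Lambda\}$;
- $\tilde\zeta_s$ is supported in $2s$ and equals $1$ on $s$.

Scale $0$ has a single sector, a large disc, with $\theta_s=0$ and $\zeta_s=1$ on $\operatorname{supp}U\cup\{|e|\le2\mu_0\}$. Since $l_0=1$, no gain of a power of $l$ needs proof at that scale.

For $f(k)=\int e^{ik\cdot x}m(dx)$ define the Banach algebra norms
$$\|f\|_j=\int(1+\Lambda_j|x|)^2|m|(dx),\qquad \|f\|_{\rm TV}=\int|m|(dx).$$
Rescale $k_0$ by $\Lambda$, and the tangential and normal components of $\mathbf k-\kappa(\theta_s)$ by $l$ and $\Lambda$ respectively. Any fixed multiple of $s$ then becomes a bounded set, on which $e/\Lambda$ and $(\theta-\theta_s)/l$ have $O(1)$ derivatives up to order four. By Cauchy–Schwarz and Plancherel,
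$$\|f\|_j\le c\,\|f\|_{H^4}\quad\text{in the rescaled variables.}\tag{2}$$
Here we use $H^4(\mathbb R^2)$ if $f$ is independent of $k_0$, and $H^4(\mathbb R^3)$ otherwise. In particular, $\|\zeta_s\|_j,\|\tilde\zeta_s\|_j\le c$.

Consider $n$ legs, half of type $\psi$ and half of type $\bar\psi$. An assignment of sectors to them is *admissible* if there are $\mathbf k_i\in s_i$ with $\sum\pm\mathbf k_i=0$, the signs being given by the types. Its *spread* is the largest distance modulo $\pi$ between two of the angles $\theta_{s_i}$.

By the mean value theorem, for $|\theta-\vartheta|\le1$,
$$\kappa(\theta)-\kappa(\vartheta)=\beta\,\tau(\theta^*),\tag{3}$$
where $\theta^*$ lies between $\theta$ and $\vartheta$, and $|\beta|$ is comparable to $|\theta-\vartheta|$.

Now let $I,I'$ be arcs of length at most $1$, at distance at least $\omega/2$ modulo $\pi$. Suppose that the values of $\kappa(\theta)\pm\kappa(\theta')$ at two points of $I\times I'$ differ by $\mathbf v$. Apply (3) in each variable and take cross products with the two resulting tangents. This shows that the distance between the two points is at most
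$$\frac c\omega\,\sup_{\vartheta\in I\cup I'}|\mathbf v\times\tau(\vartheta)|.\tag{4}$$

**Lemma 1.** *Let $h<j$ and fix sectors $s_1,\dots,s_n$ of scale $h$. Consider admissible tuples $(t_1,\dots,t_n)$ of scale $j$ such that $t_i$ meets $s_i$, with $p<n$ entries prescribed. Their number is*

*(a) at most $c^n(l_h/l_j)^{n-p-1}$;*

*(b) at most $c\,(l_h/l_j)^{n-3}$ if $p=1$ and $n\in\{4,6\}$.*

*(c) For $\omega_0\ge l_j$, the total number of admissible quadruples of scale $j$ with one prescribed entry and spread at most $\omega_0$ is $O(\omega_0/l_j)$.*

*Proof.* For (a), choose all free entries but one. Momentum conservation leaves $O(n)$ choices for the last.

For (b) and (c), write $l=l_j$ and let $t_1$ be prescribed. Classify tuples by the dyadic number $\omega$ with
$$\omega\le l+\operatorname{spread}(t_2,\dots,t_n)<2\omega .$$
We claim that $\theta_{t_1}$ is within $O(\omega)$ of $\vartheta=\theta_{t_2}$ modulo $\pi$. Indeed, $\mathbf k_1$ is a signed sum of the other momenta, with signs adding up to $1$. It is therefore within $O(\omega)$ of
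$$\kappa(\vartheta)+m\big(\kappa(\vartheta+\pi)-\kappa(\vartheta)\big)$$
for some integer $m$. If $m\in\{0,1\}$, the claim follows. Otherwise the distance from this point to $F$ is at least the minimal width of $F$. Then $\omega$ is bounded below, and the claim is trivial.

If $\omega=O(l)$, there are consequently $O(1)$ tuples. Otherwise, divide the circle into arcs of length about $\omega/10$, and specify the arc containing each $\theta_{t_i}$. By the claim there are $O(1)$ cases. In each nonempty case, two of the legs $2,\dots,n$ have arcs at distance at least $\omega/2$ modulo $\pi$, even after enlargement by $2\pi l$.

Prescribe the sectors of the other $n-3$ free legs. Every sector involved lies in an $O(l)\times O(l\omega)$ rectangle whose first side is parallel to $\tau(\theta_{t_1})$. Momentum conservation therefore confines $\kappa(\theta)\pm\kappa(\theta')$, for the two remaining legs, to one such rectangle. By (4), their angles are determined up to $O(l)$, which leaves $O(1)$ choices of sectors.

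Thus each $\omega$ contributes $O(\omega/l)$ tuples in (c), and $O((\min(\omega,l_h)/l)^{n-3})$ tuples in (b). In (b), the coarse sectors determine the spread up to $O(l_h)$, so only $O(1)$ dyadic values $\omega>l_h$ occur. Summing over $\omega$ proves both statements. ∎

Call a pair of legs *forward* if they have opposite types and their sectors satisfy $|\theta_s-\theta_{s'}|\le\eta$. The *momentum* of a pair is $\kappa(\theta_s)\pm\kappa(\theta_{s'})$, with the plus sign for equal types. There are $O(l^{-1})$ pairs of sectors with momentum $\mathbf q+O(l)$.

**Lemma 2.** *Uniformly in $\mathbf q$, only $O(l^{-1+5\varepsilon})$ of these pairs are not forward.*

*Proof.* Pairs at angular distance at least $\eta$ modulo $\pi$ are covered by $O(\eta^{-2})$ products of arcs of length $\eta/10$. By (4), each product contains $O(\eta^{-2})$ of the pairs in question. Their total number is $O(l^{-1/2})$.

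For any other non-forward pair, one of
$$2\kappa(\theta_s),\qquad\kappa(\theta_s)-\kappa(\theta_s+\pi),\qquad\kappa(\theta_s)+\kappa(\theta_s+\pi)$$
is within $O(\eta)$ of $\mathbf q$. The first two curves have nonvanishing derivative, and the third obeys (A). This leaves $O(\eta^a/l)=O(l^{-1+5\varepsilon})$ choices of $s$, and then $O(1)$ choices of $s'$. ∎

This is the only use of asymmetry.

## 3. Norms and the tree bound

An *interaction of scale $j$* is a sum $K=\sum_{n\ge2}K_n$ of homogeneous terms in independent fields $\psi_s,\bar\psi_s$, one copy for each sector. It represents the functional obtained by setting all $\psi_s=\psi$ and $\bar\psi_s=\bar\psi$. Additive constants are discarded.

The kernels $K_{n,\mathbf s}$, with $\mathbf s=(s_1,\dots,s_n)$, are translation invariant measures. They have $n/2$ legs of each type and are antisymmetric in legs of the same type. Their Fourier transforms are supported where $\mathbf k_i\in s_i$, so only admissible $\mathbf s$ occur.

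Let $\|K_{n,\mathbf s}\|_j$ be the total variation with weight $(1+\Lambda_j\operatorname{diam}x)^2$, summed over spins. To define $|K_n|_p$, fix the sectors of $p$ legs, sum $\|K_{n,\mathbf s}\|_j$ over the remaining sectors, and maximize over the choice of these legs and their sectors.

A *source term* $T=\sum_{n\ge0}T_n$ is an even element with coefficients in an auxiliary finite Grassmann algebra, each of whose monomials contains an auxiliary generator. Its kernels are finite measures with the same support property, and may have any numbers of legs of each type. Let $|T_n|_0$ be their total variation over *all* positions, summed over all sectors, spins, types and auxiliary monomials. Put
$$A_b(K)=\sum_{n\ge2}b^nl^{\frac{3n}2-5}|K_n|_1,\qquad B_b(K)=\sum_{n\ge4}b^nl^{\frac{3n}2-6}|K_n|_3,\qquad H_b(T)=\sum_{n\ge0}b^nl^{\frac{3n}2}|T_n|_0 .$$

For a quartic term $Y$ we also use a supremum, a mean and a quadratic mean:
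$$|Y|_\infty=\max_{\mathbf s}\|Y_{\mathbf s}\|_j,\qquad M(Y)=l\,|Y|_1,\qquad Q(Y)^2=\max_{i,\,t}\ l\sum_{\mathbf s:\,s_i=t}\|Y_{\mathbf s}\|_j^2 .$$
Lemma 1(c) gives
$$M\le cQ,\qquad Q\le c\,|\cdot|_\infty,\qquad Q^2\le M\,|\cdot|_\infty .\tag{5}$$

For a pair $P$ of legs, let $d_P$ be the absolute difference of their time coordinates. Define
$$N(Y)=\max_P\,M_{\rm TV}\big(\mathbf 1_{P\text{ forward}}\,\Lambda d_P\,Y\big),$$
where $M_{\rm TV}$ is $M$ formed with the unweighted total variation. Note that $N\le M$. Antisymmetrization increases none of these quantities.

To pass to scale $j$, sum a kernel over its old sector labels, if any, and multiply its Fourier transform by $\prod_i\zeta_{t_i}(\mathbf k_i)$, with $t_i$ of scale $j$. Call this operation $\mathcal R_j$. It satisfies $\mathcal R_{j+1}\mathcal R_j=\mathcal R_{j+1}$.

**Lemma 3.** *For a quartic $Y$ of any scale $h<j$, the operation $\mathcal R_j$ increases $|Y|_\infty$, $M(Y)$ and $Q(Y)$ by at most a factor $c$. This remains true if the old kernels are measured with $\|\cdot\|_j$ in place of $\|\cdot\|_h$. For a single step, $h=j-1$, we have $|\mathcal R_jK_2|_1\le c|K_2|_1$ and*
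$$A_{2b}(\mathcal R_jK_n)\le(c\rho^{-1/8})^nA_b(K_n)\quad(n\ge6),\qquad B_{2b}(\mathcal R_jK)\le cB_b(K),$$
$$N(\mathcal R_jY)\le c\rho^{-2}N(Y),\qquad H_{3b}(\mathcal R_jT_n)\le(c\rho^{-1/2})^nH_b(T_n).$$

*Proof.* The norm of a new kernel is at most $c^n$ times the sum of the $\|\cdot\|_j$ norms of the old kernels whose sectors meet its own. A fine sector meets $O(1)$ coarse ones. Lemma 1(b) now gives the assertions about $Y$, and Lemma 1(a) the one about $K_2$.

Apart from $c^n$, the factor in $A$ is $\rho^{5-3n/2}\rho^{n-2}\le\rho^{-n/8}$ for $n\ge8$, and $\rho^{-4}\rho^3$ for $n=6$. The factor in $B$ is $\rho^{6-3n/2}\rho^{n-4}=\rho^{-(n-4)/2}$. The factor in $H$ is $\rho^{-3n/2}\rho^n$.

For $N$, observe that $\mathcal R_j$ does not change time coordinates and that $\Lambda$ decreases by $\rho^{-2}$. Moreover, for large $\rho$, a forward pair of fine sectors meets only forward pairs of coarse sectors. ∎

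Given a covariance $C$, give the sector fields the covariance $C_{ss'}=\tilde\zeta_sC\tilde\zeta_{s'}$. By the support property, this reproduces contraction with $C$ in the represented functionals. For each $s$ only $O(1)$ of the $C_{ss'}$ are nonzero. Contractions preserve the support property of the uncontracted legs.

Call $\gamma$ a *determinant constant* for $C$ if
$$\big|\det\big(\langle v_p,w_q\rangle\,C_{s_ps'_q}(x_p-y_q)\big)_{p,q\le m}\big|\le(\gamma^2l^3)^m\tag{6}$$
for all $m$, all positions and sectors, and all Hilbert space vectors $v_p,w_q$ of norm at most $1$. Spin factors can be included in the inner product.

Write $e^{\Delta_C}$ for convolution with $d\mu_C$, so that $\Delta_C$ makes one contraction. Choosing the legs to be integrated and applying (6) gives
$$A_b(e^{\pm\Delta_C}K)\le A_{b+\gamma}(K),\qquad A_b\big((e^{\Delta_C}-1)K\big)\le\gamma^2A_{b+1}(K)\quad\text{if }\gamma\le1.\tag{7}$$
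The same holds for $B$ and $H$.

We quote the following algebraic identity [16, 17]:
$$\log e^{\Delta_C}e^{K}=\sum_{m\ge1}\frac1{m!}\sum_{\mathcal T}\int dp_{\mathcal T}(v)\Big[\prod_{\{p,q\}\in\mathcal T}\Delta_C^{pq}\ e^{\sum_{p\le q}\langle v_p,v_q\rangle\Delta_C^{pq}}\prod_{p=1}^mK(\psi^p)\Big]_{\psi^p=\psi}.\tag{8}$$
Here $\mathcal T$ runs over the trees on $\{1,\dots,m\}$, and $p_{\mathcal T}$ is a probability measure on $m$-tuples of real unit vectors. The operator $\Delta_C^{pq}$ contracts a leg of copy $p$ with a leg of copy $q$.

**Lemma 4.** *Suppose that $C$ has a determinant constant $1\le\gamma\lesssim1$ and that $\|C_{ss'}\|_j\lesssim\Lambda^{-1}$. Write $\log e^{\Delta_C}e^{K+T}=K^++T^+$, where $T^+$ is the source part. If $A=A_{b+2\gamma}(K)$ and $H=H_{b+2\gamma}(T)$ are sufficiently small, independently of $j$, then (8) converges absolutely, and*
$$A_b(K^+-e^{\Delta_C}K)\lesssim A^2,\qquad B_b(K^+-e^{\Delta_C}K)\lesssim A\,B_{b+2\gamma}(K),\qquad H_b(T^+)\le2H.$$
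*For the statements about $T^+$, the bound $\|C_{ss'}\|_{\rm TV}\lesssim\Lambda^{-1}$ suffices.*

*Proof.* First let $T=0$. Fix a tree, the sectors, and the legs used by the tree and by the determinant. Apply (6) and integrate the positions along the tree. Since the weight is submultiplicative, this gives the product of the norms of the vertices and tree lines.

If one external sector is fixed, root the tree at that leg and sum the sectors from the leaves inward. Each vertex contributes its norm $|\cdot|_1$.

If three external sectors are fixed, take the vertex at which the paths between these three legs meet. Three distinct legs of this vertex are fixed legs or lead to them. Root the corresponding branches at the fixed legs, and all other branches at their points of attachment. The meeting vertex then contributes $|\cdot|_3$, and every other vertex contributes $|\cdot|_1$.

For $m$ vertices and $n$ external legs, the powers of $l$ combine to
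$$l^{5m}\,l^{-2(m-1)}\,l^{-\frac32(n+2(m-1))}=l^{5-3n/2},$$
with one more factor $l$ when $|\cdot|_3$ is used. These are the normalizations of $A$ and $B$.

At a vertex with $n'$ legs and tree degree $d$, the choices of legs have total weight
$$d!\tbinom{n'}d(b+\gamma)^{n'-d}\le d!\,(b+2\gamma)^{n'}.$$
There are $(m-2)!/\prod(d_p-1)!$ trees with degrees $d_p$, so $\sum_{\mathcal T}\prod d_p!\le8^mm!$. The $m$-th term is therefore at most $O_\rho(1)^mA^m$ in $A_b$, and at most $O_\rho(1)^mA^{m-1}B_{b+2\gamma}(K)$ in $B_b$. The term $m=1$ is $e^{\Delta_C}K$.

Now suppose that $p\ge1$ vertices are source terms. Choose $p-1$ tree lines whose removal leaves one source vertex in each component. Bound these lines by their supremum $\gamma^2l^3$, and root each component at its source vertex. The power of $l$ is
$$l^{(5-2)(m-p)}\,l^{3(p-1)}\,l^{-\frac32(n+2(m-1))}=l^{-3n/2}.$$
These terms are thus at most $O_\rho(1)^mA^{m-p}H^p$ in $H_b$. The term $m=1$ is at most $H$ by (7). Summation proves the lemma. ∎

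## 4. Covariances

A spin invariant quadratic term is described by a scalar function $\sigma(k)$. We choose its sign so that absorbing the term into the Gaussian measure changes $C$ to $C/(1-\sigma C)$.

The flow will produce quadratic terms $\sigma_h$ of scale $h$ satisfying
$$|\sigma_h|_1\le2\lambda\,\Lambda_h\,l_h^{3\varepsilon}.\tag{9}$$
Write $\sigma_h(k)$ for the sum over sector labels, and put $\sigma_h^0(\mathbf k)=\sigma_h(0,\mathbf k)$. Define
$$S_j=\sum_{h<j}\big(\chi_{h+1}\sigma_h-\chi_{h+2}\sigma_h^0\big),\qquad \Gamma_j=\frac1{z-S_j},$$
$$C_j=f_j\Gamma_j,\qquad D_j=\chi_j\Gamma_j,\qquad E_j=\chi_{j+1}(\Gamma_{j+1}-\Gamma_j).$$
Then $D_{j+1}=D_j-C_j+E_j$. At step $j$ we integrate with $C_j$ and Wick order with $D_j$. Both depend only on earlier steps.

Once all $\sigma_h$ are constructed, we put
$$\delta e_j=\sum_{h\ge j}\chi_{h+2}\sigma_h^0,\qquad\delta e=\delta e_0,\qquad L_j=\frac{\chi_j-\nu}{z-(1-\nu)(S_j-\delta e_j)} .\tag{10}$$
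Thus $L_0=C^\mu$. Let $J=J(\mu)$ be the largest $j\ge1$ with $2\mu\le\Lambda_j$, or $0$ if there is none.

**Lemma 5.** *Assume (9) for $h<j$, with $\lambda$ small. At scale $j$ the following statements hold.*

*(a) For $0\le u\le1$, the covariances $uC_j$ and $D_j-uC_j$ have determinant constants $\lesssim1$. Moreover, $\|(C_j)_{ss'}\|_j\lesssim\Lambda^{-1}$.*

*(b) If (9) also holds for $h=j$, then $E_j$ has a determinant constant whose square is $\lesssim\lambda l^{3\varepsilon}$.*

*(c) For $\mathbf k\in\operatorname{supp}f_j$, the function $g(t,\mathbf k)=\int e^{-ik_0t}\Gamma_j(k)\,dk_0/2\pi$ satisfies*
$$\int|g(t,\mathbf k)|\,|g(y_0-t,\mathbf k)|\,dt\lesssim|y_0|+\Lambda^{-1}l^{2\varepsilon}.$$

*(d) If (9) holds for all $h$, the series for $\delta e$ converges in $\mathcal E$. At scale $J$, the covariance $L_J$ has a determinant constant $\lesssim1$, and $\|(L_J)_{ss'}\|_{\rm TV}\lesssim\Lambda_J^{-1}$.*

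*Proof.* We begin with three facts about determinants.

(i) Suppose that $C_{ss'}=v_s(k)\tilde\zeta_{s'}$ with $|v_s|\le w(k)\mathbf 1_{2s}$, and that $\int_{\mathbb R\times2s}w\le\gamma^2l^3$ for all $s$. Then $\gamma$ is a determinant constant, by Gram's inequality.

(ii) For bounded $b(\mathbf k)$, the covariance $b/z$ has a determinant constant $O(\|b\|_\infty^{1/2})$. This is the bound of [14], and we recall why it holds. The time kernel of $1/z$ is
$$e^{-|t||e|}\big(\mathbf 1_{t\le0}\mathbf 1_{e<0}-\mathbf 1_{t>0}\mathbf 1_{e>0}\big),$$
and $e^{-|t||e|}$ is the Fourier transform of a probability measure. Each of the two terms therefore gives a matrix $\langle v_p,w_q\rangle\mathbf 1_{t_p>t'_q}$, or the same with $\le$, where $\|v_p\|^2,\|w_q\|^2=O(\|b\|_\infty l^3)$. By Wick's rule, its determinant is, up to sign, the vacuum expectation of a suitably ordered product of fermionic operators $a(v_p)$ and $a^*(w_q)$. These operators have norms $\|v_p\|$ and $\|w_q\|$. The two terms are combined by (iii).

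(iii) Determinant constants add when covariances are added, by the Laplace expansion. Multiplying $C_{ss'}$ by $m_s(k)$ multiplies $\gamma^2$ by at most $\max_s\|m_s\|_{\rm TV}$, by linearity in the rows.

*Pointwise bounds and (b).* Only $O(1)$ sectors contain a given momentum. Hence (9) gives
$$|\partial_{k_0}^p\sigma_h|\lesssim\lambda l_h^{3\varepsilon}\Lambda_h^{1-p}\qquad(p=0,1,2).\tag{11}$$
Since
$$S_{h+1}-S_h=\chi_{h+1}(\sigma_h-\sigma_h^0)+f_{h+1}\sigma_h^0,\tag{12}$$
we obtain $|S_{h+1}-S_h|\lesssim\lambda l_h^{3\varepsilon}\min(|z|,\Lambda_h)$. In particular, $|S_j|\le|z|/2$. Under the hypothesis of (b), it also follows that
$$|E_j|\lesssim\lambda l^{3\varepsilon}\min(|z|,\Lambda)\,|z|^{-2}.$$
The integral of $\min(|z|,\Lambda)|z|^{-2}$ over $\mathbb R\times2s$ is $\lesssim l^3$, so (i) proves (b).

*Proof of (a).* Work in the Banach algebra of restrictions to
$$\Omega_s=\{k:\ \mathbf k\in2s,\ |z|\ge\Lambda_{j+1}/2\},$$
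with the quotient norm $\|\cdot\|$ of $\|\cdot\|_j$. By (2), $\|1/z\|\lesssim\Lambda^{-1}$ and $\|e\|\lesssim\Lambda$. Since $ik_0/z=1+e/z$, also $\|k_0/z\|\lesssim1$.

We can estimate $e^{ik\cdot y}-e^{i\mathbf k\cdot\mathbf y}$ term by term, or as the integral of its $y_0$-derivative. For $h<j$ this yields
$$\Big\|\frac{e^{ik\cdot y}-e^{i\mathbf k\cdot\mathbf y}}z\Big\|\lesssim(1+\Lambda_j|y|)^2\min(|y_0|,\Lambda_j^{-1})\le2\Lambda_h^{-1}(1+\Lambda_h|y|)^2 .$$
Integrating against the $O(1)$ sector kernels of $\sigma_h$ that contribute on $2s$ gives $\|(\sigma_h-\sigma_h^0)/z\|\lesssim\lambda l_h^{3\varepsilon}$.

On $2s$ we have $\chi_{h+1}=1$ and $f_{h+1}=0$ unless $h\ge j-2$. For the remaining $h$, these cutoffs have norm $\lesssim1$, and $\Lambda_h\lesssim\Lambda_j$. Thus (12) gives $\|S_j/z\|\lesssim\lambda$. The Neumann series now provides functions $m_s$ with
$$\Gamma_j=m_s/z\ \text{ on }\Omega_s,\qquad\|m_s\|_j\le3.\tag{13}$$

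Since $|e|\ge\Lambda_{j+1}$ on $\operatorname{supp}f_j$, the bound on $\|(C_j)_{ss'}\|_j$ follows. For the determinant constants, write $\Gamma_j=m_s/z+(\Gamma_j-m_s/z)$. The first term is covered by (ii) and (iii). On $\mathbb R\times 2s$ the second is $O(|z|^{-1}\mathbf 1_{|z|\le\Lambda})$, and is covered by (i).

*Proof of (c).* Let $Z=\partial_{k_0}S_j(0,\mathbf k)$, so that $|Z|\lesssim\lambda$. By (11) and (12), on $\operatorname{supp}f_j$,
$$|S_j-Zk_0|\lesssim\sum_{h<j}l_h^{3\varepsilon}|k_0|\min\Big(1,\frac{|k_0|}{\Lambda_h}\Big)+\Lambda l^{3\varepsilon}\lesssim(|k_0|+\Lambda)^{1+\varepsilon}.$$
Let $g_Z$ be the time kernel of $1/(z-Zk_0)$. This function of $k_0$ has a single pole, off the real axis. Hence $g_Z$ is $O(1)$ and is supported on one of the half-lines $\pm t\ge0$. Consequently,
$$\int|g_Z(t)g_Z(y_0-t)|\,dt\lesssim|y_0|.$$
By Plancherel, $\|g\|_2+\|g_Z\|_2\lesssim\Lambda^{-1/2}$ and $\|g-g_Z\|_2\lesssim\Lambda^{-1/2+\varepsilon}$. Cauchy–Schwarz completes the proof of (c).

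*Proof of (d).* Each sector of scale $h$ contributes $\lesssim\lambda\Lambda_h$ to the total variation norm of $\chi_{h+2}\sigma_h^0$. There are $l_h^{-1}$ sectors, so the series for $\delta e$ converges in $\mathcal E$.

For $h\ge J$, only $O(l_J/l_h)$ sectors meet a given doubled sector of scale $J$. On that doubled sector, $\delta e_J$ therefore has unweighted quotient norm $\lesssim\lambda l_J\sum_{h\ge J}l_h\lesssim\lambda\Lambda_J$.

We have $\Lambda_{J+1}/2<\mu\lesssim\Lambda_J$. Thus $\chi_J-\nu$ vanishes for $|z|<\Lambda_{J+1}/2$. By (2), both $\nu$ and $\chi_J$ have norm $\lesssim1$ after localization to $2s$. As in (13), the Neumann series gives
$$L_J=(\chi_J-\nu)\,m_s'/z\ \text{ on }\mathbb R\times2s,\qquad\|m'_s\|_{\rm TV}\le3.$$
The norm bound follows, and (ii) and (iii) give the determinant constant. ∎

From now on $\gamma\ge1$ is a common determinant constant for (a) and (d). It depends on $\rho$, but not on $\lambda$ or the scale.

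## 5. The flow

Let $\mathcal B=\{\|V\|<\lambda^2\}$ and $W_0=e^{\Delta_{D_0}}\mathcal R_0V$. Given $W_j$ and $\sigma_0,\dots,\sigma_{j-1}$, define
$$V_j=e^{-\Delta_{D_j}}W_j,\qquad W(u)=e^{\Delta_{D_j-uC_j}}\log e^{u\Delta_{C_j}}e^{V_j}\quad(0\le u\le1),$$
$$\sigma_j=W_2(1),\qquad X_j=e^{\Delta_{E_j}}\big(W(1)-\sigma_j\big),\qquad W_{j+1}=\mathcal R_{j+1}X_j.\tag{14}$$
Here $W_n(u)$ is the part of $W(u)$ of degree $n$, and $W_{j,n}$ will denote that of $W_j$. The effective interaction is $V_j$, and $W_j$ collects its coefficients in Wick ordered form. The recursion involves neither $\mu$ nor any future counterterm.

**Proposition 6.** *For large $\rho$ and then small $\lambda$, the recursion is defined for all $j$ and satisfies (9). Moreover,*
$$\begin{gathered}A_{10\gamma}(W_j)\le\lambda,\qquad B_{10\gamma}(W_j)\le\lambda l^{-\varepsilon},\qquad |W_{j,2}|_1\le\lambda\Lambda l^{3\varepsilon},\\ Q(W_{j,4})\le\lambda,\qquad N(W_{j,4})\le\lambda l^{3\varepsilon}.\end{gathered}\tag{15}$$

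*Proof.* At $j=0$ all five quantities are $\lesssim\lambda^2$. Assume (15) up to scale $j$ and (9) for $h<j$.

**Step 1: rough bounds.** By (7) and Lemmas 4 and 5(a),
$$A_{6\gamma}(W(u)-W_j)\lesssim\lambda^2,\qquad B_{6\gamma}(W(u)-W_j)\lesssim\lambda^2l^{-\varepsilon}.\tag{16}$$
In particular, $Y(u)=W_4(u)$ satisfies $M(Y)\lesssim\lambda$ and $|Y|_\infty\lesssim\lambda l^{-\varepsilon}$.

**Step 2: reduction to bubbles.** Put $C=C_j$ and $D=D_j-uC_j$. The functional $K=\log e^{u\Delta_C}e^{V_j}$ satisfies
$$\partial_uK=\Delta_CK+\tfrac12\big[\Delta_C^{12}K(\psi^1)K(\psi^2)\big]_{\psi^1=\psi^2=\psi}.$$
In the derivative of $W=e^{\Delta_D}K$ the linear term cancels, leaving
$$\partial_uW=\tfrac12\big[\Delta_C^{12}\,e^{\Delta_D^{12}}\,W(\psi^1)W(\psi^2)\big]_{\psi^1=\psi^2=\psi}.\tag{17}$$
This holds order by order in $V_j$, and both sides converge absolutely by the estimates of Section 3. Its right side consists of two vertices joined by one line $C$ and any number of lines $D$. We need only the outputs with two or four legs.

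Use Taylor's formula,
$$e^{\Delta_D^{12}}=1+\Delta_D^{12}+\int_0^1(1-v)(\Delta_D^{12})^2e^{v\Delta_D^{12}}\,dv .$$
In the remainder, three explicit lines join the vertices. Integrate the line $C$, and bound the two explicit lines $D$ by $\gamma^2l^3$. The remaining contractions form two determinants, one for each orientation, to which (6) applies.

Use $|\cdot|_1$ at the vertex carrying the fixed external sector. The explicit lines fix three sectors of the other vertex up to $O(1)$ choices, so we may use $|\cdot|_3$ there. As in the power count of Lemma 4, this gains a factor $l$. The remainder is therefore $\lesssim l\,A_{6\gamma}(W)B_{6\gamma}(W)\lesssim\lambda^2l^{1-\varepsilon}$ in the norm $A_1$.

The terms with one line have vertex degrees $(2,2)$ or $(2,4)$. Those with two lines have degrees $(2,4)$, $(2,6)$ or $(4,4)$. Call the last kind *bubbles*; they have four external legs. All the other terms are $\lesssim\lambda w(u)$ in $A_1$, where $w(u)=\Lambda^{-1}|W_2(u)|_1$. Hence
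$$w(u)\le\lambda l^{3\varepsilon}+O_\rho\Big(\lambda^2l^{1-\varepsilon}+\lambda\int_0^uw\Big).$$
Gronwall's inequality gives $w(u)\le2\lambda l^{3\varepsilon}$, which proves (9) for $h=j$. It also shows that the terms of $\partial_uY$ other than bubbles have $M\lesssim\lambda^2l^{3\varepsilon}$.

**Step 3: non-forward bubbles.** A bubble has an external pair $P$ and an internal pair $I$ at one vertex, and corresponding pairs $P',I'$ at the other. For fixed sectors its norm is
$$\lesssim\Lambda^{-1}l^3\,\|Y_{P,I}\|_j\|Y_{I',P'}\|_j=l\,\|Y_{P,I}\|_j\|Y_{I',P'}\|_j .\tag{18}$$
Let $\Phi(u)$ be the sum of the bubble terms in which all four pairs are forward.

To count the other terms, fix one external sector, say in $P$. There are $O(l^{-1})$ choices for its partner. The momenta of all four pairs agree up to sign and $O(l)$. Thus there are $O(l^{-1})$ choices for $P'$, and $O(l^{-1})$ for $I$ and $I'$ together.

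If one of $I,I',P'$ is not forward, Lemma 2 gains a factor $l^{5\varepsilon}$. If only $P$ is not forward, its momentum is $O(\eta)$. The partner then has only $O(\eta/l)$ choices, which gains $\eta\le l^{5\varepsilon}$. Hence the bubbles outside $\Phi$ have
$$M\lesssim l\cdot l\,|Y|_\infty^2\cdot l^{-3+5\varepsilon}\lesssim\lambda^2l^{3\varepsilon}.$$
We have proved
$$Y(u)=W_{j,4}+\int_0^u\Phi+\Psi(u),\qquad M(\Psi(u))\lesssim\lambda^2l^{3\varepsilon}.\tag{19}$$

**Step 4: forward bubbles at their own scale.** Cauchy–Schwarz in the internal sectors of (18) gives
$$|\Phi|_\infty\lesssim Q(Y)^2.\tag{20}$$
By (5) and Step 1, this is $\lesssim\lambda^2l^{-\varepsilon}$. Together with (16) and (19), it gives $|\Psi|_\infty\lesssim\lambda^2l^{-\varepsilon}$. Using (5) once more,
$$Q(\Psi(u))\lesssim\lambda^2l^{\varepsilon}.\tag{21}$$
Therefore $Q(Y(u))\le\lambda+O_\rho\big(\lambda^2+\int_0^uQ(Y)^2\big)$. For small $\lambda$ this implies
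$$Q(Y(u))\le2\lambda,\qquad|\Phi(u)|_\infty\lesssim\lambda^2 .\tag{22}$$

Next we estimate $N(\Phi)$. If the pair in the definition of $N$ is $P$ or $P'$, its time difference belongs to a single vertex. That contribution is $\lesssim N(Y)M(Y)$. If instead a forward pair has one leg in $P$ and one in $P'$, the four external sectors have spread at most $3\eta$. By Lemma 1(c) and (22), that contribution is $\lesssim\lambda^2\eta$. Thus $N(\Phi)\lesssim\lambda N(Y)+\lambda^2\eta$. By (19) and Gronwall's inequality,
$$N(Y(u))\le2\lambda l^{3\varepsilon}.\tag{23}$$

**Step 5: forward bubbles at later scales.** Let $j'>j$ and $r=l_{j'}/l$. We claim that
$$Q(\mathcal R_{j'}\Phi)^2\lesssim\lambda^4\,(r+l^{2\varepsilon}).\tag{24}$$
It suffices to treat a bubble before antisymmetrization. Put $\omega=c\eta+r$, with $c$ large. Every kernel of $\mathcal R_{j'}\Phi$ has norm $\lesssim\lambda^2$. By Lemma 1(c), the fine quadruples of spread at most $\omega$ contribute $\lesssim\lambda^4\omega$ to $Q^2$, as required.

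In any other fine quadruple, the two angles of $P$ are within $O(\eta)$ of each other, and so are those of $P'$. The two pairs are at distance at least $\omega/2$ modulo $\pi$. By (3), the difference $\mathbf q$ of the spatial momenta in $P$ satisfies
$$\mathbf q=\beta\tau(\theta)+O(\Lambda_{j'})=\beta'\tau(\theta')+O(\Lambda_{j'}),$$
with $\theta$ and $\theta'$ separated in this way. Hence $|\mathbf q|\le c\Lambda_{j'}/\omega\le cr\Lambda$. On these quadruples we may therefore replace $\Phi$ by $\upsilon\Phi$, where $\upsilon(\mathbf q)=\varphi(|\mathbf q|/(cr\Lambda))$.

To bound $\upsilon\Phi$, fix the coarse sectors and the configuration of each vertex modulo translations. The remaining variable is the relative position of the vertices, which we take to be the argument $x$ of the line $C$. The two lines have opposite orientations, so their product is
$$\Pi(x)=C_{ss'}(x)\,D_{tt'}(y-x),\qquad |y_0|\le d_I+d_{I'},$$
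where $y$ depends only on the fixed configurations. Multiplication by $\upsilon$ convolves $\Pi$ in $\mathbf x$ with a Schwartz function $\check\upsilon$ of width comparable to $(r\Lambda)^{-1}$. Comparing the translates of $\check\upsilon$ with $\check\upsilon$ itself gives
$$\|\check\upsilon*\Pi\|_{L^1}\lesssim\int dx_0\,\Big|\int\Pi\,d\mathbf x\Big|+r\Lambda\int|\mathbf x|\,|\Pi|\,dx .$$
The last term is $\lesssim r\Lambda\cdot\Lambda^{-2}l^3=rl$. In the first term, the integral over $\mathbf x$ forces the two lines to carry the same spatial momentum. By Lemma 5(c), that term is
$$\lesssim\int_{2s\,\cap\,\operatorname{supp}f_j}d\mathbf k\int|g(x_0,\mathbf k)|\,|g(y_0-x_0,\mathbf k)|\,dx_0\lesssim l\,\big(\Lambda d_I+\Lambda d_{I'}+l^{2\varepsilon}\big).$$

Now integrate over the two vertices and sum over sectors. Since $I$ and $I'$ are forward, (23) gives
$$M_{\rm TV}(\upsilon\Phi)\lesssim(r+l^{2\varepsilon})M(Y)^2+M(Y)N(Y)\lesssim\lambda^2(r+l^{2\varepsilon}).$$
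The same bound holds with the weight of scale $j'$. Indeed, the second moment of $\upsilon\Phi_{\mathbf s}$ is $\lesssim(r\Lambda)^{-2}\|\Phi_{\mathbf s}\|_j$, and $\Lambda_{j'}=r^2\Lambda$, so
$$\|\upsilon\Phi_{\mathbf s}\|_{j'}\lesssim\|\upsilon\Phi_{\mathbf s}\|_{\rm TV}+r^2\|\Phi_{\mathbf s}\|_j .$$
By Lemma 3, the part of $\mathcal R_{j'}\Phi$ with spread greater than $\omega$ has $M\lesssim\lambda^2(r+l^{2\varepsilon})$. Its supremum is $\lesssim\lambda^2$, so (5) proves (24).

**Step 6: closing the induction.** By (7) and Lemma 5(b), applying $e^{\Delta_{E_j}}$ in (14) changes $W(1)-\sigma_j$ by $\lesssim\lambda^2l^{3\varepsilon}$ in $A_{5\gamma}$, and by $\lesssim\lambda^2l^{2\varepsilon}$ in $B_{5\gamma}$. Since $W(1)-\sigma_j$ has no quadratic part, (16) and (23) give
$$A_{5\gamma}(X_j)\le2\lambda,\quad B_{5\gamma}(X_j)\le2\lambda l^{-\varepsilon},\quad|X_{j,2}|_1\lesssim\lambda^2\Lambda l^{3\varepsilon},\quad N(X_{j,4})\le3\lambda l^{3\varepsilon}.$$

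Apply Lemma 3. For large $\rho$, it gives the bounds on $B$ and $N$ in (15) at scale $j+1$. It also bounds the contribution of degrees $n\ge6$ to $A_{10\gamma}(W_{j+1})$ by $\lambda/2$. These conditions on $\rho$ involve only the constants $c$ of Lemma 3, which are independent of $\rho$. The quadratic part obeys $|W_{j+1,2}|_1\lesssim\lambda^2\Lambda_{j+1}l_{j+1}^{3\varepsilon}$.

For the quartic part, put $\beta_j=X_{j,4}-W_{j,4}$. It is the sum of $\int_0^1\Phi$, $\Psi(1)$ and the correction from $E_j$. By (5), (21), (24) and Lemma 3,
$$Q(\mathcal R_{j'}\beta_j)\lesssim\lambda^2\big((l_{j'}/l_j)^{1/2}+l_j^{\varepsilon}\big)\qquad(j'>j).$$
The same estimate holds for all earlier steps, with the same constant. Since
$$W_{j+1,4}=\mathcal R_{j+1}W_{0,4}+\sum_{h\le j}\mathcal R_{j+1}\beta_h,$$
summing two geometric series gives $Q(W_{j+1,4})\lesssim\lambda^2$.

Degrees two and four thus contribute $\lesssim\lambda^2$ to $A_{10\gamma}(W_{j+1})$. For small $\lambda$, all of (15) follows at scale $j+1$. ∎

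## 6. Proof of the theorem

**The counterterm.** Define $\delta e$ by (10). The operations in (14) are given by uniformly convergent Neumann and tree series. Hence all $\sigma_j$ and $V_j$ are analytic on $\mathcal B$, and they vanish at $V=0$. By Lemma 5(d), whose bounds are uniform on $\mathcal B$, the same is true of $\delta e$ with values in $\mathcal E$.

Every operation preserves translation invariance, spin invariance and particle number. Every operation also commutes with complex conjugation combined with $\mathbf x\mapsto-\mathbf x$. So if $V$ is $k_0$-reversal real, then $\sigma_j(-k_0,\mathbf k)=\overline{\sigma_j(k_0,\mathbf k)}$, and $\delta e$ is real.

**Sources.** Fix $m$ positions, spins and field types, and auxiliary Grassmann generators $\xi_1,\dots,\xi_m$. Let
$$T^{(0)}=\mathcal R_0\Big(w\sum_{p=1}^m\xi_p\,\psi^\#(x_p)\Big),$$
where $\psi^\#$ is $\psi$ or $\bar\psi$. Take $w$ to be a small fixed multiple of $\lambda/m$, so that $H_{3\gamma}(T^{(0)})\le\lambda$ for all positions. Recursively write
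$$\log e^{\Delta_{C_j}}e^{V_j+T^{(j)}}=V_j^++T^+.$$
Let $\pi_j$ be the field-independent part of $T^+$, and put $T^{(j+1)}=\mathcal R_{j+1}(T^+-\pi_j)$. Since $A_{9\gamma}(V_j)\le\lambda$, Lemmas 3 and 4 give, for large $\rho$,
$$H_{3\gamma}(T^{(j)})\le2^{-j}\lambda,\qquad|\pi_j|_0\le2^{1-j}\lambda .\tag{25}$$
None of these objects depends on $\mu$.

**Identification with the cutoff model.** Write $\langle K\rangle_L$ for the part of $\log\int e^Kd\mu_L$ that contains sources. We claim that, as formal power series in $V$,
$$\langle V_j+T^{(j)}\rangle_{L_j}=\pi_j+\langle V_{j+1}+T^{(j+1)}\rangle_{L_{j+1}}\qquad(j<J).\tag{26}$$
For fixed $\mu$, each coefficient is a finite sum of absolutely convergent graph integrals, so the usual Gaussian identities apply.

Both $\nu$ and $\delta e_j$ vanish wherever $f_j\ne0$. Therefore
$$L_j=C_j+\frac{\chi_{j+1}-\nu}{z-(1-\nu)(S_j-\delta e_j)} .$$
Integrate the field with covariance $C_j$, and absorb $\sigma_j$ into the remaining covariance. The result is exactly $L_{j+1}$, because
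$$\chi_{j+1}-\nu=(1-\nu)\chi_{j+1},\qquad S_j-\delta e_j+\chi_{j+1}\sigma_j=S_{j+1}-\delta e_{j+1}.$$

The remaining interaction is $V_j^+-\sigma_j+T^+$. Applying $\mathcal R_{j+1}$ to it does not change the integral, since the cutoffs $\zeta_s$ of scale $j+1$ sum to $1$ on the support of $L_{j+1}$. For the same reason, $\mathcal R_{j+1}$ commutes with $e^{\Delta_{D_{j+1}}}$ on represented functionals. By (14) and $D_{j+1}=D_j-C_j+E_j$, it follows that $\mathcal R_{j+1}(V_j^+-\sigma_j)$ and $V_{j+1}$ represent the same functional. This proves (26).

**Convergence.** Iterating (26) gives
$$\langle V_0+T^{(0)}\rangle_{C^\mu}=\sum_{j<J}\pi_j+\langle V_J+T^{(J)}\rangle_{L_J}.\tag{27}$$
The coefficient of $\xi_1\cdots\xi_m$ on the left is $\pm w^mG_{m,\mu}$.

By Lemmas 4 and 5(d) and by (25), the last term of (27) is analytic on $\mathcal B$ and has norm at most $2^{1-J}\lambda$. The right side is therefore a bounded analytic function on $\mathcal B$, uniformly in $\mu$ and in the positions. Its Taylor series is the formal series on the left, which consequently converges throughout $\mathcal B$.

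Define $G_m$ from $\sum_{j\ge0}\pi_j$ by taking the same coefficient. It is analytic in $V$, and
$$|G_{m,\mu}|\le6\lambda\,w^{-m},\qquad|G_{m,\mu}-G_m|\le6\lambda\,w^{-m}\,2^{-J}.$$
Since $\Lambda_{J+1}<2\mu$, we have $2^{-J}\lesssim\mu^\alpha$ with $\alpha=\log2/(2\log\rho)$. Since $w$ is a fixed multiple of $1/m$, these are the bounds (1). The limits inherit the symmetries of the $G_{m,\mu}$. ∎
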